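\documentclass[10pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The exact number of positive normalized solutions\\ of the planar Schr\"odinger-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the problem
$$-\Delta u+\lambda u+\gamma\bigl(\log|\cdot|*u^2\bigr)u=a|u|^{p-2}u\quad\text{in }\R^2,\qquad \int_{\R^2}u^2\,dx=c,$$
where $\lambda$ is unknown. For $\gamma>0$ and $a\ge0$ we count the positive solutions, up to translations, for all $p>2$ and $c>0$. In particular, if $a>0$ and $p>4$, there is a mass $c^*$ such that the number is exactly two for $c<c^*$, one for $c=c^*$ and zero for $c>c^*$. We also show that, whatever $a$, $p$ and $c$ are, there are infinitely many sign-changing solutions if $\gamma>0$ and no solution if $\gamma<0$. This sharpens results of Cingolani and Jeanjean and answers the questions they left open.
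\end{abstract}

\section{Introduction}

The standing waves of mass $c>0$ of the planar Schr\"odinger-Poisson system with a local power nonlinearity are given by the solutions $(u,\lambda)$ of
\begin{equation}\label{P}
\left\{
\begin{aligned}
&-\Delta u+\lambda u+\gamma\bigl(\log|\cdot|*u^2\bigr)u=a|u|^{p-2}u\qquad\text{in }\R^2,\\
&\int_{\R^2}u^2\,dx=c.
\end{aligned}
\right.
\end{equation}
Here $u$ is real valued, $\gamma,a\in\R$ and $p>2$. The interaction is attractive for $\gamma>0$ and repulsive for $\gamma<0$. As in Stubbe \cite{St} and Cingolani and Weth \cite{CW}, solutions are sought in
$$X=\Bigl\{u\in H^1(\R^2)\ \Big|\ |u|_*^2:=\int_{\R^2}\log(1+|x|)\,u^2\,dx<\infty\Bigr\},\qquad \|u\|_X^2=\|u\|_{H^1}^2+|u|_*^2.$$
They are the critical points, on $S(c)=\{u\in X\mid \|u\|_2^2=c\}$, of
$$F(u)=\frac12A(u)+\frac\gamma4V(u)-\frac apC(u),$$
where
$$A(u)=\|\nabla u\|_2^2,\qquad V(u)=\iint\log|x-x'|\,u^2(x)u^2(x')\,dx\,dx',\qquad C(u)=\|u\|_p^p.$$
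We write $K_{GN}$ for the best constant in the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
C(u)\le K_{GN}\,A(u)^{\frac{p-2}2}\,\|u\|_2^2.
\end{equation}

Problem \eqref{P} was studied by Cingolani and Jeanjean \cite{CJ}. For $\gamma>0$ they showed that $F$ has a global minimizer on $S(c)$ if $a\le0$, if $p<4$, or if $a>0$, $p=4$ and $c<2/(aK_{GN})$. For $\gamma>0$, $a>0$ and $p>4$ they obtained a local minimizer, a mountain-pass solution and infinitely many radial solutions, under the restriction
$$c<c_0:=2\left[\frac{p(p-4)^{\frac{p-4}2}}{(p-2)^{\frac p2}}\,\frac1{a\gamma^{\frac{p-4}2}K_{GN}}\right]^{\frac1{p-3}}.$$

When $a=0$, the positive solution is known to be unique \cite{CSV,CW} and nondegenerate \cite{BCV}. For $a>0$, Guo, Liang and Li \cite{GLL} proved a local uniqueness result for minimizers when $p=4$ and an external logarithmic potential is present. For local equations with two powers, Song and Zou \cite{SZ} proved uniqueness at fixed mass for focusing powers that are at most $L^2$-critical. Luo \cite{Luo} obtained an exact count of zero, one or two solutions in $\R^3$ when the lower power is slightly $L^2$-supercritical. We know of no earlier determination of the masses for which \eqref{P} has a positive solution when $p>4$, or of the number of such solutions when $a>0$. Our main result settles both points.

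\begin{thm}\label{main}
Let $\gamma>0$, $a\ge0$ and $p>2$. Denote by $N(c)$ the number of positive solutions of \eqref{P}, up to translations.
\begin{itemize}
\item[(i)] If $a=0$ or $p<4$, then $N(c)=1$ for every $c>0$.
\item[(ii)] If $a>0$ and $p=4$, then $N(c)=1$ for $c<2/(aK_{GN})$, and $N(c)=0$ otherwise.
\item[(iii)] If $a>0$ and $p>4$, there is $c^*>c_0$ such that
$$N(c)=2\ \text{ for }c<c^*,\qquad N(c^*)=1,\qquad N(c)=0\ \text{ for }c>c^*.$$
We have $c^*=\omega_p\bigl(a\gamma^{\frac{p-4}2}\bigr)^{-\frac1{p-3}}$, where $\omega_p$ depends only on $p$. For $c<c^*$ the two solutions, centered at the origin, can be labelled $u^\pm$ so that $F(u^+)<F(u^-)$ and $u^-/u^+$ is strictly decreasing in $|x|$.
\end{itemize}
\end{thm}

The constant $\omega_p$ is characterized in \eqref{omega}. As a consequence of (i) and (ii), the global minimizers of \cite{CJ} are unique up to sign and translation when $a\geq0$. We do not treat uniqueness for $\gamma>0$ and $a<0$.

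The proof has two steps. We first show that the positive solutions of a given mass, for all $a\ge0$, form a single curve parametrized by $\mu=a\|u\|_p^{p-2}$. This rests on a positivity property of the linearized equation, tested with the generator of dilations. Monotone solutions of the linearized equation and the function $-ru'/u$ are also used in \cite{SZ} and, for the Choquard equation in dimension at least three, by Xia, Zhang and Zhang \cite{XZZ}.

We then show that every critical point of $a$ along the curve is a strict local maximum. Deducing exact multiplicity from the direction of the turning points is classical, see \cite{KLO}. The difficulty is to find the sign of a third variation of $F$. We compute it along a path obtained by transporting the mass, in the spirit of McCann \cite{Mc}, chosen so that the terms can be signed pointwise.

If the solution is allowed to change sign, no restriction on the mass is needed.

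\begin{thm}\label{nodal}
Let $\gamma>0$, $a\in\R$, $p>2$ and $c>0$. Then \eqref{P} has infinitely many sign-changing solutions, distinct up to sign and isometries of $\R^2$.
\end{thm}

The proof combines the local minimization of \cite{CJ} with symmetry classes similar to those of \cite{CW,DW}.

We next turn to $\gamma<0$. Solutions are excluded in \cite{CJ} when $a\le0$, and two questions are raised there: existence for $a>0$ and $p>4$, and the existence of more than two solutions. Sun, Yao and Zhang \cite{SYZ} showed that in the first case $F$ is unbounded on both sides on the Pohozaev set, and they found solutions on large bounded domains. In the plane both questions have a negative answer.

\begin{thm}\label{repulsive}
Let $\gamma<0$, $a\in\R$, $p>2$ and $c>0$. Then \eqref{P} has no solution $(u,\lambda)\in X\times\R$.
\end{thm}

Thus, for $\gamma\ne0$, problem \eqref{P} is solvable if and only if $\gamma>0$. Theorem \ref{repulsive} contradicts the existence statements for $\gamma<0$ and $p<4$ in \cite[Theorems 1.5 and 4.7]{CJ}. Remark \ref{error} traces the discrepancy to a miscalculated constant.

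Section \ref{prelim} collects some preliminary facts. Section \ref{positive} treats $\gamma>0$. There, Subsections \ref{shape}--\ref{turning} prepare the proof of Theorem \ref{main}, given in Subsection \ref{proofmain}, and Subsection \ref{proofnodal} proves Theorem \ref{nodal}. Section \ref{negative} contains the proof of Theorem \ref{repulsive}.

\begin{notation}
Throughout, $q=p-2$, $\Phi=\log|\cdot|*u^2$ and $u^s(x)=su(sx)$. The subspace of radial functions of $X$ is $X_{rad}$. We set $r=|x|$ and $t=\log r$. A dot stands for $\partial_t=r\partial_r$, and integrals in $dt$ without limits are over $\R$. The letter $L$ denotes positive constants.
\end{notation}

\section{Preliminary results}\label{prelim}

Write $V=V_1-V_2$, where $V_1$ and $V_2$ have the kernels $\log(1+|x-x'|)$ and $\log(1+|x-x'|^{-1})$. By \cite[Section 2]{CW}, $X$ embeds compactly in $L^s$ for $2\le s<\infty$, $V_1$ is weakly lower semicontinuous, $V_2$ is continuous on $L^{8/3}$, and $V_2(u)\le L\|u\|_{8/3}^4$. In particular
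\begin{equation}\label{V2}
V(u)\ge-V_2(u)\ge-L\,c^{3/2}\sqrt{A(u)}\qquad\text{on }S(c).
\end{equation}

\begin{lem}\label{virial}
Let $u\in X$ solve \eqref{P}. Then $u\in C^2(\R^2)$ and
\begin{equation}\label{sup}
\|u\|_{L^\infty(B_1(x))}^2\le L\log(2+|x|)\,\|u\|_{L^2(B_2(x))}^2+L\|u\|_{L^2(B_2(x))},
\end{equation}
so that $u\to0$ at infinity. If $\xi$ is a smooth vector field with $|D^k\xi|\le L(1+|x|)^{1-k}$ for $0\le k\le3$, then
\begin{multline}\label{vir}
\int_{\R^2}\Bigl(D\xi\,\nabla u\cdot\nabla u-\frac{u^2}4\Delta\dv\xi-\frac{aq}{2p}|u|^p\dv\xi\Bigr)dx\\
=\frac\gamma4\iint\frac{(\xi(x)-\xi(x'))\cdot(x-x')}{|x-x'|^2}\,u^2(x)u^2(x')\,dx\,dx'.
\end{multline}
\end{lem}

\begin{proof}
The function $\Phi$ is $C^1$ and $|\Phi(x)|\le L\log(2+|x|)$. Elliptic regularity gives $u\in C^2$ and
$$\|u\|_{H^2(B_1(x))}\le L\log(2+|x|)\|u\|_{L^2(B_2(x))}+L.$$
Then \eqref{sup} follows from the inequality $\|u\|_{L^\infty}^2\le L\|u\|_{L^2}\|u\|_{H^2}$ on unit discs.

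If $\xi$ has compact support, we obtain \eqref{vir} by multiplying the equation by $\xi\cdot\nabla u+\frac12u\dv\xi$ and symmetrizing the integral $\int u^2\xi\cdot\nabla\Phi$. In general we apply this to $\chi(x/R)\xi$, where $\chi$ is a cut-off function, and let $R\to\infty$ by dominated convergence.
\end{proof}

The choice $\xi=x$ gives the Pohozaev identity of \cite{DW,CJ}:
\begin{equation}\label{poho}
Q(u):=\frac d{ds}\Big|_{s=1}F(u^s)=A(u)-\frac{aq}pC(u)-\frac{\gamma c^2}4=0.
\end{equation}

The following lemma is the moving plane theorem of Cingolani and Weth.

\begin{lem}[\cite{CW}]\label{sym}
If $\gamma>0$ and $a\ge0$, every positive solution $u\in X$ of \eqref{P} is radial about some point and strictly decreasing in the distance to that point.
\end{lem}

The sign of $\lambda$ plays no role here. Indeed, $s^2u(s\,\cdot)$ solves the equation with $a$ and $\lambda$ replaced by $as^{6-2p}$ and $s^2(\lambda+\gamma c\log s)$, and the latter is positive for large $s$.

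\begin{lem}\label{even}
Let $(u_k)\subset S(c)$ satisfy $u_k(-x)^2=u_k(x)^2$, and assume that $A(u_k)$ and $V(u_k)$ are bounded from above. Then, along a subsequence, $u_k\rightharpoonup u\in S(c)$ in $X$, $C(u_k)\to C(u)$, $A(u)\le\liminf A(u_k)$ and $V(u)\le\liminf V(u_k)$.
\end{lem}

\begin{proof}
Since $\max\{|x-x'|,|x+x'|\}\ge|x|$, we have $V_1(u_k)\ge\frac c2|u_k|_*^2$. By \eqref{V2}, the sequence is bounded in $X$. The facts recalled at the beginning of this section give the conclusion.
\end{proof}

\section{The case $\gamma>0$}\label{positive}

The substitution $u(x)=(\gamma c^2/2\pi)^{1/2}\,\tilde u(\sqrt{\gamma c}\,x)$ turns \eqref{P} into the same problem with parameters
\begin{equation}\label{scal}
\tilde\gamma=\frac1{2\pi},\qquad\tilde c=2\pi,\qquad\tilde a=(2\pi)^{-q/2}\,a\,\gamma^{\frac{p-4}2}c^{p-3}.
\end{equation}
It changes $F$ only by a positive factor and an additive constant. In Subsections \ref{shape}--\ref{turning} we therefore take $\gamma=1/(2\pi)$ and $c=2\pi$, and we let $a\ge0$ vary.

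\subsection{Properties of the positive solutions}\label{shape}

Let $u$ be a positive radial solution. It is smooth, and it is decreasing by Lemma \ref{sym}. Set
$$M(r)=\int_0^ru^2s\,ds,\quad W=\lambda+\frac\Phi{2\pi},\quad U=W-au^q,\quad y=-\frac{\dot u}u,\quad n=ar^2u^q.$$
Then $dM=r^2u^2\,dt$ is a probability measure. By Newton's theorem, $W=\lambda+\int\log\max\{r,s\}\,dM(s)$, and so $\dot W=M$. The equation $\Delta u=Uu$ gives
\begin{equation}\label{ric}
\dot y=y^2-r^2U,\qquad\dot U=M+qau^qy,\qquad\dot n=(2-qy)n,
\end{equation}
and consequently
\begin{equation}\label{ydd}
\ddot y=2y\dot y+2\dot y-2y^2-r^2M-qny.
\end{equation}
Let $\cP$ be the class of smooth radial functions on $\R^2$ all of whose derivatives grow at most polynomially. If $f\in\cP$, then $\dot f\in\cP$ and $\dot f=O(r^2)$ at the origin.

\begin{lem}\label{decay}
We have $y\in\cP$ and $y>0$ for $r>0$. If $U\ge1$ on $[R,\infty)$, then $y\ge r/2$ on $[R,\infty)$.
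\end{lem}

\begin{proof}
The function $U$ increases strictly to $+\infty$ and $(ru')'=rUu$. Since $u'\le0$, we have $U(0)<0$, and $ru'$ first decreases and then increases strictly. Hence $u'<0$ for $r>0$.

The positive function $g=y/r$ satisfies $g'=g^2-U-g/r$. If $g<1/2$ at a point of $[R,\infty)$, then $g'\le-3/4$ from that point on, and $g$ reaches zero. If $g>r$ at a sufficiently large $r$, then $g'\ge g^2/2$ from that point on, and $g$ blows up. Both are impossible. So $y\le r^2$ for large $r$, and \eqref{ric} bounds the derivatives of $y$.
\end{proof}

In particular $u$ and its derivatives decay exponentially. Moreover, if $f$ grows polynomially, so does $u^{-2}\int_t^\infty f\,dM$. These facts justify the integrations by parts below.

For a finite positive measure $\rho$ on the $t$-axis, define
$$\Gamma_\rho\zeta(t)=\frac1{\rho(\R)}\int\rho\bigl((-\infty,\min\{t,s\})\bigr)\,\rho\bigl((\max\{t,s\},\infty)\bigr)\,\zeta(s)\,ds.$$
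If $\bar f$ is the $\rho$-mean of $f$, Fubini's theorem gives Hoeffding's covariance formula
\begin{equation}\label{cov}
\int_{-\infty}^t(f-\bar f)\,d\rho=-\Gamma_\rho\dot f(t).
\end{equation}
Let $\Gamma_1$ and $\Gamma_2$ correspond to the measures $dM$ and $u^q\,dM$. The operator
$$\cK=2\Gamma_1^2+qa\,\Gamma_2$$
has a symmetric positive kernel.

\begin{lem}\label{super}
We have
$$\cK\dot y<u^2\dot y,\qquad\dot y>\frac qp\,n,\qquad u^2\dot y\ge\frac12M(1-M).$$
\end{lem}

\begin{proof}
We have $(r^2u^2)^{\textstyle\cdot}=2(1-y)r^2u^2$ and $(r^2u^p)^{\textstyle\cdot}=(2-py)r^2u^p$. So the mean of $y$ is $1$ for $dM$ and $2/p$ for $u^q\,dM$. By \eqref{cov},
$$2\Gamma_1\dot y=\dot M,\qquad\Gamma_2\dot y=\frac{r^2u^p}p,\qquad\Gamma_1\dot M=\frac12M(1-M).$$
By \eqref{ric},
$$(u^2\dot y)^{\textstyle\cdot}=-r^2u^2(2U+\dot U)=-r^2u^2\Bigl[qau^q\Bigl(y-\frac2p\Bigr)+\Bigl(M+2W-\frac4pau^q\Bigr)\Bigr].$$
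Integration over $\R$ shows that the last parenthesis has mean zero for $dM$. Integrating up to $t$ and using \eqref{cov}, we find
$$u^2\dot y=qa\,\Gamma_2\dot y+\Gamma_1\dot M+\Gamma_1\Bigl(2M+\frac{4q}pau^qy\Bigr).$$
The first two terms add up to $\cK\dot y$, and the third is positive. The three inequalities follow.
\end{proof}

\begin{lem}\label{geom}
We have $\dot y>y-\frac12$. If $q>2$, then $y/r^2$ is nonincreasing and $M/(u^qy)$ is strictly increasing.
\end{lem}

\begin{proof}
The function $r^{-1}u^2(\dot y-y+\frac12)$ tends to zero at infinity. By \eqref{ydd}, its $t$-derivative is $-r^{-1}u^2(\frac12+r^2\dot U)<0$. This proves the first claim.

Let $q>2$ and $h=y/r^2$. The function $uh=-u'/r$ is positive, and it is half the average of $-Uu$ over $B_r$. Also, $-Uu$ decreases as long as it is positive and is nonpositive afterwards. Hence $uh$ is nonincreasing. Since $M/r^2$ is decreasing, so is
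$$\dot U/r^2=M/r^2+qau^{q-1}(uh).$$
The function $Z=u^2(2y-\dot y)=-r^2u^2\dot h$ vanishes at $t=\pm\infty$. By \eqref{ydd},
$$\dot Z=r^4u^2\bigl(\dot U/r^2-2h^2\bigr).$$
On a maximal interval where $Z<0$, the function $h$ increases, so the last parenthesis decreases. Thus $\dot Z$ cannot be negative at one point of this interval and positive at a later one. This is absurd, since $Z$ vanishes at both ends. Hence $\dot y\le2y$.

Finally, $y$ is increasing, so $\dot M=2\int_{-\infty}^t(1-y)\,dM\ge2(1-y)M$. Therefore
$$\Bigl(\log\frac M{u^qy}\Bigr)^{\textstyle\cdot}=\frac{\dot M}M+qy-\frac{\dot y}y\ge(q-2)y>0.\qedhere$$
\end{proof}

\subsection{The curve of positive solutions}\label{curve}

For $\mu\ge0$, let
$$E_\mu(u)=\frac12A(u)+\frac1{8\pi}V(u)-\frac\mu2\|u\|_p^2.$$
Define $\cG:\R\times\R\times(X_{rad}\setminus\{0\})\to X_{rad}^*\times\R$ by
$$\cG(\mu,\lambda,u)=\bigl(E_\mu'(u)+\lambda u,\ \|u\|_2^2-2\pi\bigr).$$
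This map is $C^1$, and it is $C^2$ if $p>4$. Its zeros are the radial solutions of \eqref{P} with $a=\mu\|u\|_p^{-q}$. Let $\Sigma$ be the set of zeros with $\mu\ge0$ and $u>0$. On $\Sigma$, identity \eqref{poho} reads
\begin{equation}\label{poho2}
A(u)=\frac qp\,\mu\|u\|_p^2+\frac\pi2.
\end{equation}

\begin{lem}\label{linear}
Let $(\mu,\lambda,u)\in\Sigma$, and let $(\nu,\sigma,w)$ belong to the kernel of $d\cG(\mu,\lambda,u)$, with $\nu\ge0$. Then $z:=w/u\in\cP$. If $\nu=0$, then $w=0$ and $\sigma=0$. If $\nu>0$, then $\dot z<0$ for all $r>0$.
\end{lem}

\begin{proof}
Set $\nu'=\nu\|u\|_p^{-q}$ and $\psi=\sigma+\frac1\pi\log|\cdot|*(uw)$, and let $\bar z$ be the mean of $z$ for $u^q\,dM$. The linearized equations are $\int z\,dM=0$ and
\begin{equation}\label{lin}
(u^2\dot z)^{\textstyle\cdot}=r^2u^2\bigl[\psi-qau^q(z-\bar z)-\nu'u^q\bigr],\qquad\dot\psi=\eta:=2\int_{-\infty}^tz\,dM.
\end{equation}

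We first bound $z$. By the Cauchy-Schwarz inequality, $\eta=-2\int_r^\infty uw\,s\,ds$ decays exponentially, so $\psi$ is bounded. Hence $w$, which is smooth and tends to zero, satisfies $|(-\Delta+U-qau^q)w|\le Lu$. For large $r$ we have $U-qau^q>0$ and
$$(-\Delta+U-qau^q)(ru)=\frac{2y-1-qn}r\,u\ge\frac u2.$$
The maximum principle gives $|z|\le L(1+r)$. By \eqref{lin}, $u^2\dot z$ has a limit at $+\infty$, and this bound forces the limit to be zero. Integrating \eqref{lin} from $+\infty$, we see that $\dot z$ grows polynomially. It follows that $z\in\cP$.

Integration of \eqref{lin} over $\R$ shows that $\psi-\nu'u^q$ has mean zero for $dM$. We now integrate up to $t$ and use \eqref{cov}, which gives in particular $\eta=-2\Gamma_1\dot z$. The result is
\begin{equation}\label{inteq}
u^2\dot z=\cK\dot z-\nu'q\,\Gamma_1(u^qy).
\end{equation}
Thus $\zeta=\max\{\dot z,0\}$ satisfies $u^2\zeta\le\cK\zeta$. If $\zeta\not\equiv0$, the symmetry of $\cK$ and Lemma \ref{super} yield
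$$\int u^2\zeta\dot y\,dt\le\int\zeta\,\cK\dot y\,dt<\int u^2\zeta\dot y\,dt<\infty,$$
a contradiction. So $\dot z\le0$. If $\nu>0$, then \eqref{inteq} gives $\dot z<0$. If $\nu=0$, the same argument applies to $-z$. Then $z$ is constant, hence zero, and $\sigma=0$ by \eqref{lin}.
\end{proof}

\begin{lem}\label{branch}
We have $\Sigma=\{(\mu,\lambda_\mu,u_\mu)\mid\mu\ge0\}$, where $\mu\mapsto(\lambda_\mu,u_\mu)$ is $C^1$, and is $C^2$ if $p>4$. The function $u_\mu$ minimizes $E_\mu$ on $X_{rad}\cap S(2\pi)$. Moreover, $\partial_\mu\log u_\mu$ is strictly decreasing in $r$, and $\frac d{d\mu}C(u_\mu)>0$.
\end{lem}

\begin{proof}
\emph{Step 1: existence.} By \eqref{GN}, $\|u\|_p^2\le LA(u)^{q/p}$ on $S(2\pi)$, and $q/p<1$. In view of \eqref{V2} and Lemma \ref{even}, $E_\mu$ has a minimizer on $X_{rad}\cap S(2\pi)$. Its absolute value is also a minimizer, and it is positive by the strong maximum principle. So $\Sigma$ has a point above every $\mu\ge0$.

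\emph{Step 2: $\Sigma$ is locally a graph over $\mu$.} At a point of $\Sigma$, the function $U-\log(1+r)$ is bounded and the kernel $u(x)\log|x-x'|\,u(x')$ lies in $L^2(\R^4)$. Hence $\partial_{(\lambda,u)}\cG$ is a compact perturbation of an isomorphism. It is injective by Lemma \ref{linear}, so the implicit function theorem applies.

The nearby zeros of $\cG$ are again positive. Indeed, consider the operator $-\Delta+U$ on radial functions. It has compact resolvent, and its quadratic form on $X_{rad}$ depends continuously on $(\mu,\lambda,u)$. At a point of $\Sigma$ its first eigenvalue is $0$ and its second is positive. The second eigenvalue stays positive nearby, so the eigenfunction $u$, whose eigenvalue is $0$, remains a first eigenfunction. It therefore has a constant sign, which is positive by continuity.

\emph{Step 3: the part of $\Sigma$ with $\mu\le\mu_1$ is compact.} On this set $A(u)$ is bounded, by \eqref{poho2} and \eqref{GN}. Since $M\ge r^2u^2/2$, Lemma \ref{super} gives $\dot y\ge r^2(1-M)/4$. Hence $y\ge r^2/32$ where $M\le3/4$. As $\int y\,dM=1$, the radius $R$ at which $M=1/2$ satisfies $R^2/4\le32$. So $M(12)\ge1/2$. By Lemma \ref{super} again,
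$$\int_{r>12}\log\frac r{12}\,dM=\int_{\log12}^\infty(1-M)\,dt\le4\int u^2\dot y\,dt=\frac4\pi A(u).$$
Thus $u$ is bounded in $X$ and $\|u\|_p$ is bounded away from zero. It follows that $a$ is bounded, and so is $\lambda$, as we see by testing the equation with $u$.

Since $W\ge\lambda+\log r$ and $u^2\le2/r^2$, we have $U\ge1$ outside a fixed disc. Lemma \ref{decay} then gives a uniform bound $u\le Le^{-r/2}$ outside this disc. Every sequence therefore has a subsequence along which $(\mu,\lambda)$ converges and $u$ converges weakly in $X$, strongly in $L^s$ for $2\le s<\infty$, and strongly for $|\cdot|_*$. The limit is a nonnegative solution of mass $2\pi$, so it belongs to $\Sigma$. By \eqref{poho2}, $A(u)$ converges to the right limit, and the convergence is strong in $X$.

\emph{Step 4: uniqueness at $\mu=0$.} We recall the argument of \cite{CSV}. Let $(u_i,W_i)$, $i=1,2$, be two positive radial solutions of $\Delta u=Wu$, $\Delta W=u^2$. After a scaling $(u,W)\mapsto(s^2u(s\,\cdot),s^2W(s\,\cdot))$ of one of them, we have $u_1(0)=u_2(0)$. Suppose that $W_1(0)<W_2(0)$. As long as $W_1<W_2$, the Wronskian $r(u_1u_2'-u_2u_1')$ increases, so $u_2>u_1$ and $W_2-W_1$ increases. The Wronskian is therefore positive and increasing for all $r$, which contradicts the decay of $u_1$ and $u_2$. Hence the two solutions coincide after scaling. The scaling multiplies the mass by $s^2$, so $s=1$.

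By Steps 2 and 3, the number of points of $\Sigma$ above $\mu$ is finite and locally constant. By Steps 1 and 4, it equals one. Finally, $z=\partial_\mu\log u_\mu$ is strictly decreasing by Lemma \ref{linear}, and $\int z\,dM=0$. Since $u^q$ is strictly decreasing too, $\frac d{d\mu}C(u_\mu)=2\pi p\int zu^q\,dM>0$.
\end{proof}

The positive radial solutions with coefficient $a$ thus correspond one to one to the solutions $\mu\geq0$ of $\alpha(\mu)=a$, where
$$\alpha(\mu):=\mu\|u_\mu\|_p^{-q}.$$
Note that $\alpha(0)=0$, $\alpha'(0)>0$, and $\alpha(\mu)>0$ for $\mu>0$.

\begin{lem}\label{limit}
As $\mu\to\infty$, $\alpha(\mu)$ tends to $+\infty$ if $p<4$, to $1/(\pi K_{GN})$ if $p=4$, and to $0$ if $p>4$.
\end{lem}

\begin{proof}
Write $A=A(u_\mu)$. Since $\|u_\mu\|_p$ increases, \eqref{poho2} shows that $A\to\infty$. Let $\Theta=\|u_\mu\|_p^2A^{-q/p}$. By \eqref{GN}, $\Theta\le\Theta^*:=(2\pi K_{GN})^{2/p}$. From \eqref{poho2} and \eqref{V2} we get
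$$A=(1+o(1))\Bigl(\frac{q\mu\Theta}p\Bigr)^{p/2},\qquad E_\mu(u_\mu)\ge-(1+o(1))\frac Aq.$$
Equality in \eqref{GN} holds for a radial, exponentially decaying function $\varphi\in S(2\pi)$, see \cite{We}. Choose $s$ so that $A(\varphi^s)=A^*:=(q\mu\Theta^*/p)^{p/2}$. For large $\mu$ we have $s\ge1$, hence $V(\varphi^s)\le V(\varphi)$ and
$$E_\mu(u_\mu)\le E_\mu(\varphi^s)\le-\frac{A^*}q+L.$$
Thus $A\ge(1-o(1))A^*$, and so $\Theta\to\Theta^*$. We conclude from
$$\alpha(\mu)=\frac pq\,\frac{A-\pi/2}{C(u_\mu)}=(1+o(1))\,\frac p{2\pi qK_{GN}}\,A^{\frac{4-p}2}.\qedhere$$
\end{proof}

\subsection{The turning points}\label{turning}

In this subsection we fix $\mu>0$ with $\alpha'(\mu)=0$. We write $u=u_\mu$, $a=\alpha(\mu)$, $w=\partial_\mu u_\mu$ and $z=w/u$. In the notation of Lemma \ref{linear}, $\alpha'(\mu)=\nu'-qa\bar z$. So \eqref{lin} becomes
\begin{equation}\label{lin0}
r^2\psi=\ddot z-2y\dot z+qnz,\qquad\dot\psi=\eta.
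\end{equation}
Since $z$ is strictly decreasing with mean zero, $\eta>0$ for $r>0$ and $z(0)>0$. Define
$$\theta=\frac\eta{r^2u^2}>0,\qquad j=\dot\theta.$$
The relation $\dot\eta=2r^2u^2z$ reads
\begin{equation}\label{ztheta}
z=(1-y)\theta+\frac j2.
\end{equation}
As $\eta=-2\int_t^\infty z\,dM$, the function $\theta$ grows at most polynomially, and \eqref{ztheta} shows that $\theta\in\cP$. The first-order variation $w$ is produced by moving the mass at radius $r$ with velocity $-r\theta$. In terms of $\theta$ the linearized problem is a differential equation.

\begin{lem}\label{fourth}
Let
$$\cH f=-\ddot f+2y\dot f+(4-4y+6\dot y-qn)f,\qquad G=r^2M-\frac{q(q-2)}2\,ny.$$
Then $(u^2\cH j)^{\textstyle\cdot}=4u^2G\theta$. In particular, $\int u^2G\theta\,dt=0$ and $p>4$.
\end{lem}

\begin{proof}
We insert \eqref{ztheta} into \eqref{lin0} and use \eqref{ydd}. This gives
$$r^2\psi=P\theta+\frac12\ddot j+(1-2y)\dot j+\Bigl(2y^2-2y-2\dot y+\frac{qn}2\Bigr)j,$$
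where
$$P=2y^2-2\dot y+r^2M+qn=r^2\bigl(2W+M+(q-2)au^q\bigr).$$
We have $\dot P-2P=2G+r^4u^2$, while $(\partial_t-2)(r^2\psi)=r^4u^2\theta$. We apply $\partial_t-2$ to the formula for $r^2\psi$, and use \eqref{ydd} to eliminate $r^2M$ from the coefficient of $j$. We obtain
\begin{align*}
-2G\theta={}&\frac12\dddot j-2y\ddot j+\Bigl(2y^2+2y-2-4\dot y+\frac{qn}2\Bigr)\dot j\\
&+\Bigl(6y\dot y+2\dot y-3\ddot y-4y^2+4y+qn-qny-\frac{q^2}2ny\Bigr)j.
\end{align*}
The right-hand side equals $-\frac12(\partial_t-2y)\cH j$, which proves the equation. Since $u^2\cH j$ vanishes at $t=\pm\infty$, we get $\int u^2G\theta\,dt=0$. If $q\le2$, then $G>0$, and this is impossible.
\end{proof}

\begin{lem}\label{signs}
We have $-2\theta\le j\le0$.
\end{lem}

\begin{proof}
We know that $q>2$. By Lemma \ref{geom}, $G/(r^2u^qy)$ is strictly increasing. By Lemma \ref{fourth}, $G$ therefore changes sign exactly once, from negative to positive, and
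$$u^2\cH j=4\int_{-\infty}^tu^2G\theta\,dt<0.$$
On the other hand, \eqref{ydd} and the inequality $\dot y>y-\frac12$ show that $\phi=y/r$ satisfies
$$\cH\phi=(3-4y+6\dot y)\phi+rM>0.$$
Suppose that $j>0$ on some maximal interval. There the Wronskian $u^2(\dot j\phi-j\dot\phi)$ has derivative $u^2(j\cH\phi-\phi\cH j)>0$. But it is nonnegative at the left end and nonpositive at the right end, since it tends to zero at $\pm\infty$. Hence $j\le0$.

By \eqref{ztheta}, $\theta+j/2=z+y\theta$. This is positive where $z\ge0$. Where $z<0$, the monotonicity of $z$ and of $r^2/y$ gives
$$\eta=2\int_t^\infty|z|\,\frac{r^2}y\,yu^2\,dt\ge|z|\,\frac{r^2}y\,u^2,$$
that is, $y\theta\ge|z|$.
\end{proof}

\begin{lem}\label{fold}
We have $\alpha''(\mu)<0$.
\end{lem}

\begin{proof}
\emph{Step 1: reduction to a third variation.} Since $p>4$, $F$ is $C^3$. Let $F$ have the fixed coefficient $a=\alpha(\mu)$, let $B=F''(u)+\lambda_\mu$, and let primes on $\lambda_\mu$, $u_\mu$ and $\alpha$ denote derivatives in $\mu$. Differentiating the equation once gives $Bw=-\lambda_\mu'u$. We differentiate it twice and test with $w$. Using $\alpha'=0$, $\int uw\,dx=0$ and $\int uu_\mu''\,dx=-\int w^2\,dx$, we find
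$$\alpha''(\mu)\int_{\R^2}u^{p-1}w\,dx=F'''(u)[w,w,w]+3\lambda_\mu'\int_{\R^2}w^2\,dx.$$
Let $\eps\mapsto v_\eps$ be any $C^3$ path in $S(2\pi)$ with $v_0=u$ and $\partial_\eps v_\eps|_{\eps=0}=w$. Differentiating $F(v_\eps)+\frac{\lambda_\mu}2\|v_\eps\|_2^2$ three times shows, in the same way, that the right-hand side equals $\frac{d^3}{d\eps^3}F(v_\eps)|_{\eps=0}$. Since $\int u^{p-1}w\,dx>0$ by Lemma \ref{branch}, it suffices to find one path for which this derivative is negative.

\emph{Step 2: the path.} By Lemma \ref{signs}, $\theta$ and $j$ are bounded. For small $|\eps|$ put
$$D=1+\eps\theta,\qquad\delta=\eps/D.$$
Then $r\mapsto r/D$ is a diffeomorphism, and $d\log(r/D)=(1-\delta j)\,dt$. We transport the mass of $u$ by this map, that is, we define
$$v_\eps(r/D)=u(r)\,D\,(1-\delta j)^{-1/2}.$$
Then $v_\eps\in S(2\pi)$, and $\partial_\eps v_\eps|_{\eps=0}=u(\theta+j/2-y\theta)=w$. The path is smooth in $X$, because $\theta\in\cP$ and the derivatives of $u$ decay exponentially. Changing variables, and using $V(u)=8\pi^2\int M\log r\,dM$ and $\dot\delta=-\delta^2j$, we obtain
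\begin{equation}\label{Fpath}
\frac{F(v_\eps)}{2\pi}=\frac12\int u^2D^2b^2\,dt+\frac12\int M\log\frac rD\,dM-\frac1p\int nu^2D^q(1-\delta j)^{-q/2}\,dt,
\end{equation}
where
\begin{align*}
b&=\frac{y-\delta j}{1-\delta j}-\frac{\delta\dot j-\delta^2j^2}{2(1-\delta j)^2}\\
&=y+\delta\Bigl((y-1)j-\frac{\dot j}2\Bigr)+\delta^2\Bigl(\bigl(y-\tfrac12\bigr)j^2-j\dot j\Bigr)+\delta^3\Bigl(yj^3-\frac32j^2\dot j\Bigr)+O(\delta^4).
\end{align*}

\emph{Step 3: the third derivative.} Write $b^2=\sum_k\beta_k\delta^k$. Then $D^2b^2=\sum_k\beta_k\eps^kD^{2-k}$, and the terms with $k\le2$ are polynomials of degree at most two in $\eps$. So the coefficient of $\eps^3$ is
$$\beta_3=(4y^2-3y+1)j^3+\Bigl(\frac52-6y\Bigr)j^2\dot j+j\dot j^2.$$
Direct differentiation shows that
$$u^2\beta_3=u^2j\bigl[(\dot j-j)^2+2\dot yj^2\bigr]+\Bigl[u^2\Bigl(\frac32-2y\Bigr)j^3\Bigr]^{\textstyle\cdot}.$$
The third derivative at $\eps=0$ of the second term in \eqref{Fpath} is $-\int M\theta^3\,dM$. For the last term, the binomial expansion in $\delta j$ shows that the third derivative of $D^q(1-\delta j)^{-q/2}$ at $\eps=0$ is
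$$q(q-1)(q-2)\Bigl(\theta^3+\frac32\theta^2j\Bigr)+\frac{pq}8\,j^2\bigl[6(q-2)\theta+(q+4)j\bigr].$$
Since $(nu^2)^{\textstyle\cdot}=(2-py)nu^2$, an integration by parts gives
$$\int nu^2\Bigl(\theta^3+\frac32\theta^2j\Bigr)dt=\frac p2\int nu^2y\theta^3\,dt.$$
Altogether,
\begin{align*}
\frac1{2\pi}\frac{d^3}{d\eps^3}\Big|_{\eps=0}F(v_\eps)={}&3\int u^2j(\dot j-j)^2\,dt-\int M\theta^3\,dM-\frac{q(q-1)(q-2)}2\int nu^2y\theta^3\,dt\\
&-\int u^2j^2\Bigl\{-6\dot yj+\frac{qn}8\bigl[6(q-2)\theta+(q+4)j\bigr]\Bigr\}\,dt.
\end{align*}
The first term is nonpositive, and the next two are negative. By Lemmas \ref{super} and \ref{signs}, we have $\dot y>qn/p$, $j=-|j|$ and $\theta\ge|j|/2$. Hence the expression in braces is at least
$$qn|j|\Bigl(\frac6{q+2}+\frac{3(q-2)-(q+4)}8\Bigr)=qn|j|\,\frac{q^2-3q+14}{4(q+2)}\ge0.$$
The third derivative is therefore negative.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

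By Lemma \ref{sym}, Lemma \ref{branch} and \eqref{scal}, $N(c)$ is the number of solutions $\mu\ge0$ of $\alpha(\mu)=\tilde a$. If $a=0$, the only solution is $\mu=0$.

Let $p\le4$. By Lemma \ref{fourth}, $\alpha'$ never vanishes, so $\alpha$ is strictly increasing. Lemma \ref{limit} then gives (i). It also gives (ii), since $\tilde a=ac/(2\pi)$ when $p=4$.

Let $p>4$. By Lemma \ref{fold}, every critical point of $\alpha$ is a strict local maximum, so there is at most one. Since $\alpha$ is positive on $(0,\infty)$ and tends to zero at both ends, there is exactly one. Thus $\alpha$ increases strictly to its maximum and then decreases strictly to zero. This gives the count in (iii), with
\begin{equation}\label{omega}
\omega_p=\Bigl[(2\pi)^{\frac{p-2}2}\max_{\mu>0}\mu\|u_\mu\|_p^{2-p}\Bigr]^{\frac1{p-3}}.
\end{equation}

We now prove that $c^*>c_0$. Since $A(u_0)=\pi/2$ and $A(u_\mu)\to\infty$, there is $\mu$ with $A(u_\mu)=k_0:=\frac{\pi q}{2(p-4)}$. A positive optimizer of \eqref{GN} solves an equation $-\Delta u+\lambda_1u=a_1u^{p-1}$ with constant coefficients. As $W$ is unbounded, $u_\mu$ is not an optimizer. Hence, by \eqref{poho2},
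$$\alpha(\mu)>\frac pq\,\frac{k_0-\pi/2}{2\pi K_{GN}k_0^{q/2}}=(2\pi)^{-q/2}\,\frac{2^{p-3}p(p-4)^{\frac{p-4}2}}{(p-2)^{\frac p2}K_{GN}}.$$
The right-hand side is the value of $\tilde a$ at $c=c_0$. So $c^*>c_0$.

Finally, let $c<c^*$, and let $u^\pm$ correspond to the solutions $\mu^+<\mu^-$ of $\alpha(\mu)=\tilde a$. By Lemma \ref{branch}, $\log(u_{\mu^-}/u_{\mu^+})$ is strictly decreasing in $r$. If $F$ is the normalized functional with coefficient $\tilde a$, then
$$\frac d{d\mu}F(u_\mu)=\frac{\alpha(\mu)-\tilde a}p\,\frac d{d\mu}C(u_\mu)>0\qquad\text{for }\mu^+<\mu<\mu^-.$$
Hence $F(u^+)<F(u^-)$. \qed

\subsection{Proof of Theorem \ref{nodal}}\label{proofnodal}

We return to general $\gamma>0$, $a\in\R$ and $c>0$. For an even integer $k\geq2$, let $X_k$ consist of the functions of $X$ that are odd with respect to each of the $k$ lines through the origin with polar angles $l\pi/k$, $0\le l<k$. A nonzero $u\in X_k$ changes sign, and $u^2$ is even. The $k$ lines cut the plane into $2k$ congruent sectors, and $u$ vanishes on their boundaries. Applying \eqref{GN} in each sector, we get
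\begin{equation}\label{GNk}
C(u)\le(2k)^{-q/2}K_{GN}\,A(u)^{q/2}\,c\qquad\text{on }X_k\cap S(c).
\end{equation}

The set $\{u\in X_k\cap S(c)\mid A(u)\le\gamma c^2\}$ is nonempty, by dilation. By \eqref{V2} and Lemma \ref{even}, $F$ attains its minimum over this set at some $u_k$. By \eqref{GNk}, $C(u_k)\to0$ as $k\to\infty$.

Suppose that $A(u_k)=\gamma c^2$ for a large $k$. Then $Q(u_k)\ge\frac34\gamma c^2-|a|C(u_k)>0$. For $s$ slightly less than $1$, the function $u_k^s$ is then admissible and has lower energy, which is impossible. So, for large $k$, $u_k$ is a local minimizer of $F$ on $X_k\cap S(c)$. By the principle of symmetric criticality \cite{Pa}, it solves \eqref{P}. Since $0<C(u_k)\to0$, infinitely many of these solutions are distinct up to sign and isometries. \qed

\section{The case $\gamma<0$}\label{negative}

Here the potential $\gamma\Phi$ tends to $-\infty$, and a solution would behave like an eigenfunction embedded in the continuous spectrum. We follow the classical scheme for excluding such eigenfunctions \cite{Ka,FH}, which is to prove fast decay first and then compact support. A priori the nonlinear terms may decay too slowly to be treated as perturbations. The first step therefore uses the sign of the nonlocal term in \eqref{vir}.

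\begin{lem}\label{fast}
Let $\gamma<0$ and let $u\in X$ solve \eqref{P}. Then $\int_{\R^2}(1+|x|)^m(u^2+|\nabla u|^2)\,dx<\infty$ for every $m>0$.
\end{lem}

\begin{proof}
Let $\varrho=(1+|x|^2)^{1/2}$, $f=\varrho^m/(1+\eps\varrho^m)$ with $\eps>0$, and $\xi=f\,x$. The function $f$ is bounded, radial and increasing. With constants independent of $\eps$, we have
$$D\xi\ge f\,I,\qquad|\dv\xi|\le Lf,\qquad|\Delta\dv\xi|\le Lf\varrho^{-2}.$$
Moreover,
$$(\xi(x)-\xi(x'))\cdot(x-x')=\frac{f(x)+f(x')}2|x-x'|^2+\frac{f(x)-f(x')}2\bigl(|x|^2-|x'|^2\bigr),$$
and the last term is nonnegative. Hence \eqref{vir} gives
$$\int_{\R^2}f|\nabla u|^2\,dx+\frac{|\gamma|c}4\int_{\R^2}fu^2\,dx\le L\int_{\R^2}fu^2\bigl(\varrho^{-2}+|u|^q\bigr)\,dx.$$
Since $u\to0$ at infinity, there is $R$, independent of $\eps$, such that $L(\varrho^{-2}+|u|^q)\le|\gamma|c/8$ outside $B_R$. This part of the right-hand side is absorbed by the left-hand side. The remaining part is bounded uniformly in $\eps$, and we let $\eps\to0$.
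\end{proof}

\begin{proof}[Proof of Theorem \ref{repulsive}]
Suppose that $u$ is a solution. By Lemma \ref{fast} and \eqref{sup}, $u$ decays faster than any power of $r$. Splitting the integral at $|x'|=|x|/2$, we then find
$$\Phi(x)-c\log r=\int_{\R^2}\log\frac{|x-x'|}{|x|}\,u^2(x')\,dx'=O(1/r).$$
In the variables $t=\log r$ and the polar angle $\vartheta$, the equation therefore reads
$$\ddot u+u_{\vartheta\vartheta}+\kappa(t)u=\mathcal Eu,\qquad\kappa(t)=e^{2t}(|\gamma|ct-\lambda),\qquad|\mathcal E|\le Le^t\quad\text{for }t\ge0.$$
Fix $t_0\ge0$ such that $\dot\kappa\ge e^{2t}$ for $t\ge t_0$. Let $\chi(t)$ be smooth, equal to $0$ for $t\le t_0$ and to $1$ for $t\ge t_0+1$. For $m>0$, the function $g=e^{mt}\chi u$ satisfies
$$\ddot g+g_{\vartheta\vartheta}+(m^2+\kappa)g-2m\dot g=h:=\mathcal Eg+e^{mt}(\ddot\chi u+2\dot\chi\dot u).$$
We multiply by $-\dot g$ and integrate in $dt\,d\vartheta$. By Lemma \ref{fast}, the boundary terms vanish along a sequence $t\to\infty$. This gives
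$$\frac12\iint\dot\kappa g^2+2m\iint\dot g^2=-\iint h\dot g\le2m\iint\dot g^2+\frac1{8m}\iint h^2.$$
Hence, with $L$ independent of $m$,
$$4m\iint e^{2t}g^2\le L\iint e^{2t}g^2+Le^{2m(t_0+1)}.$$
For large $m$ it follows that
$$\iint_{t>t_0+1}e^{2m(t-t_0-1)}e^{2t}u^2\le L.$$
Letting $m\to\infty$, we see that $u$ vanishes outside a disc. Now $|\Delta u|\le L|u|$ on every bounded set, and a function with this property that vanishes on an open set vanishes identically \cite[Section XIII.13]{RS}. This contradicts $c>0$.
\end{proof}

\begin{remark}\label{error}
Let $\gamma<0$, $a>0$ and $p<4$. Theorems 1.5 and 4.7 of \cite{CJ} assert that solutions exist when $a|\gamma|^{\frac{p-4}2}c^{p-3}$ lies between $K_1=2^{\frac{p-4}2}K_2$ and
$$K_2=\frac{2^{p-3}\,p}{K_{GN}(p-2)^{\frac p2}(4-p)^{\frac{4-p}2}}.$$
However, for $u\in S(c)$,
$$\min_{s>0}Q(u^s)=\frac{|\gamma|c^2}4-\frac{4-p}{p-2}\Bigl(\frac{a(p-2)^2}{2p}\Bigr)^{\frac2{4-p}}\Bigl(\frac{C(u)^2}{A(u)^{p-2}}\Bigr)^{\frac1{4-p}}.$$
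The coefficient $\tilde K_1$ in the proof of \cite[Lemma 4.1]{CJ} is twice the one given by this formula. With the correct value, \eqref{GN} shows that $Q>0$ on $S(c)$ whenever $a|\gamma|^{\frac{p-4}2}c^{p-3}<K_2$. So the Pohozaev set is empty in the range of those two theorems. The results of \cite{CJ} for $\gamma>0$ are not affected.
\end{remark}

\end{document}
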